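\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{example}[dfn]{Example}
\newtheorem{question}[dfn]{Question}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\eps{\epsilon}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\si{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\t{\tilde}

\begin{document}

\title{RFRS groups and braid groups in Ham}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Ga$ be a simplicial graph of any cardinality. As in \cite{Kap}, the right-angled Artin group (RAAG) $G_\Ga$ has a generator $g_v$ for each vertex $v$ and a relation $[g_v,g_w]=1$ for each pair of vertices which is \emph{not} an edge. Symplectic manifolds are assumed second countable and of positive dimension, and $Ham(M,\om)$ consists of the time-one maps of compactly supported smooth Hamiltonians. Thus $Ham(S^2)$ is the group of all smooth diffeomorphisms of the sphere preserving the area form.

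M.~Kapovich \cite{Kap} proved that for finite $\Ga$ the group $G_\Ga$ embeds in $Ham(S^2)$, and in every $Ham(M,\om)$. We extend this to a larger class of groups, introduced by Agol \cite{Agol}. A finitely generated group $G$ is \emph{RFRS} if it has a chain $G=G_0\ge G_1\ge\dots$ of normal subgroups of finite index, with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\Q)$. Finitely generated RAAGs are RFRS \cite{Agol,KS}.

\begin{thm}\label{main}
Let $G$ be a finitely generated RFRS group or, more generally, a countable group which is residually such a group. Then $G$ embeds in $Ham(S^2)$, and in $Ham(M,\om)$ for every symplectic manifold. The action can be supported in any given nonempty open set, and any given finitely many elements of $G$ can be made to act by time-one maps of arbitrarily $C^\infty$-small Hamiltonians.
\end{thm}

The last clause lets us remove the finiteness hypothesis from Kapovich's theorem and determine exactly which RAAGs embed.

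\begin{thm}\label{raag}
For every graph $\Ga$ and every symplectic manifold $(M,\om)$ the following are equivalent:
\begin{enumerate}
\item $G_\Ga$ embeds in $Ham(M,\om)$.
\item $G_\Ga$ embeds in some second countable Hausdorff topological group.
\item $\Ga$ has at most continuum many vertices, and its edges are covered by countably many complete bipartite subgraphs (not necessarily induced).
\end{enumerate}
\end{thm}

Every countable graph satisfies (3). A disjoint union of uncountably many edges does not.

One would like to drop the words ``right-angled'' as well. A.~Berenstein asked whether every Artin group embeds in $Ham(S^2)$, see \cite[\S1]{Kap}. The answer is negative. Let $B_n$ and $P_n$ be the braid group and the pure braid group on $n$ strands.

\begin{thm}\label{braid}
\begin{enumerate}
\item For all $n$ and all $(M,\om)$, the group $P_n$ embeds in $Ham(M,\om)$.
\item For $n\le4$, the group $B_n$ embeds in $Ham(S^2)$.
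\item For $n\ge10$, every homomorphism $B_n\to Ham(S^2)$ has cyclic image. The Artin group $B_5\times B_5$ does not embed in $Ham(S^2)$ either.
\end{enumerate}
\end{thm}

In particular, Theorem \ref{main} fails for torsion-free groups which are only virtually RFRS. We do not decide whether $B_n$ embeds in $Ham(S^2)$ for $5\le n\le9$.

\medskip
Earlier improvements of Kapovich's theorem concern the geometry of the embedding, which we do not study. Following Crisp and Wiest \cite{CW}, Kim and Koberda \cite{KK} embedded every finitely generated RAAG in a pure braid group, and quasi-isometrically in $Ham(S^2)$ with the $L^p$-metric, $p>2$. Brandenbursky and Shelukhin \cite{BS} treated the remaining $p\ge1$. Polterovich and Shelukhin \cite{PS} constructed an embedding of $F_2$ which is bi-Lipschitz for the conjugation-invariant word norm and Hofer's norm. Theorem \ref{main} covers finitely generated groups which do not even virtually embed in a RAAG (Example \ref{wreath}). Moreover, Wu and Ye \cite{WY} recently showed that pure braid groups are RFRS but, in general, not virtually special.

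On the negative side, Salter and Tshishiku \cite{ST} and Chen \cite{Chen,Chen2} proved that braid groups and pure braid groups on enough strands cannot be realized by transformations of the marked disk. Those results concern actions which induce prescribed mapping classes. Theorem \ref{braid}(3) assumes no invariant finite set and no fixed boundary.

\medskip
{\bf Outline of the proofs.}

{\bf Step 1} (Rotation). A homomorphism $\chi:G\to\Z$ lets $G$ act by rotations through the angles $2\pi\chi(g)/N$, cut off outside a ball. For large $N$ any given elements act by small maps. The subgroup $\chi^{-1}(N\Z)$ fixes a smaller ball, in which we repeat the construction. In an RFRS group any given nontrivial element acts nontrivially after finitely many rounds.

{\bf Step 2} (Gluing). We use one ball for each element of $G$, much as Baik, Kim and Koberda \cite{BKK} use one interval for each element of a RAAG. Smallness makes the resulting action smooth. This proves Theorems \ref{main} and \ref{raag}, and the first two parts of Theorem \ref{braid}.

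{\bf Step 3} (Obstruction). As in \cite{ST}, Thurston's stability theorem shows that the commutator subgroup of $B_5$ acts trivially once it has a fixed point. The work lies in finding that point. A central element provides an invariant subsurface of finite type. On a piece of it, one factor of $B_5\times B_5$ contains a pseudo-Anosov class while the commutator subgroup of the other is isotopically trivial. We prove a fixed point theorem for this situation (Proposition \ref{key}).

\medskip
{\bf Questions.}

\begin{question}
Does $B_5$ embed in $Ham(S^2)$? Its subgroup of index two does, see the end of \S\ref{construction}.
\end{question}

\begin{question}
Does Theorem \ref{braid}(3) hold for closed surfaces of positive genus?
\end{question}

\section{Accessible subgroups}\label{algebra}

A \emph{step} in a group $G$ is a subgroup $\chi^{-1}(N\Z)$, where $\chi:G\to\Z$ is a homomorphism and $N\ge1$. A subgroup $K$ is \emph{accessible} if there is a finite chain $G=G_0\ge\dots\ge G_r=K$ with each $G_{i+1}$ a step in $G_i$. An element of $G$ is \emph{visible} if it lies outside some accessible subgroup.

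The preimage of a step under a homomorphism is a step. Hence preimages and finite intersections of accessible subgroups are accessible, and we have:

\medskip
$(*)$ \emph{If $K\le G$ is accessible and a homomorphism $K\to H$ sends $g\in K$ to a visible element of $H$, then $g$ is visible in $G$.}

\begin{lem}\label{visible}
If $G$ is as in Theorem \ref{main}, every $g\in G\setminus\{1\}$ is visible.
\end{lem}
\proof By $(*)$ we may assume that $G$ is finitely generated and RFRS, with chain $(G_i)$. We show by induction that each $G_i$ contains an accessible subgroup of $G$. Let $K\le G_i$ be one. The group $A=H_1(G_i;\Z)/\text{torsion}$ is free abelian of finite rank, and $G_{i+1}$ contains the preimage $K'$ of $NA$ for some $N$. Since $K'$ is a finite intersection of steps in $G_i$, the subgroup $K\cap K'\le G_{i+1}$ is accessible in $K$, hence in $G$. \qed

\medskip
The conclusion of Lemma \ref{visible} is the only property of $G$, besides countability, that the proof of Theorem \ref{main} uses. For pure braid groups it follows from \cite[Theorem A]{WY}. We include a proof for completeness.

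\begin{lem}\label{pure}
Every nontrivial element of $P_n$ is visible.
\end{lem}
\proof Write $P_n=\pi_1(C_n)$, where $C_n$ is the space of $n$-tuples of distinct points of $\C$. By $(*)$ and induction on $n$, it suffices to consider elements $w\ne1$ of the kernel $\pi_1(\C\setminus\{z_1,\dots,z_{n-1}\},z_n)$ of $P_n\to P_{n-1}$. Choose disjoint topological rays from $z_1,\dots,z_{n-1}$ to infinity which miss $z_n$. Represent $w$ by a loop crossing them transversally $\ell$ times, so $\ell\ge1$. We induct on $\ell$, for all $n$ at once. After renumbering, the loop crosses the ray from $z_1$.

Let $K\le P_n$ be the accessible subgroup on which the winding numbers of $z_j-z_1$, $2\le j\le n$, are all even. If $w\notin K$ we are done. On the cover of $C_n$ corresponding to $K$, the formula
$$
\bigl(0,\ \pm\sqrt{z_2-z_1},\ \dots,\ \pm\sqrt{z_{n-1}-z_1},\ \sqrt{z_n-z_1}\,\bigr)
$$
defines a map to $C_{2n-2}$. If $w\in K$, this map sends our loop to its lift under the double cover of $\C$ branched at $z_1$. The lift is a nontrivial element of the kernel of $P_{2n-2}\to P_{2n-3}$. As new rays take both lifts of the rays from $z_2,\dots,z_{n-1}$, and a lift of the ray from $z_1$ which carries at most half of its crossings. There are now fewer than $\ell$ crossings, and $(*)$ completes the induction. \qed

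\begin{example}\label{wreath}
{\rm The group $\Z\wr\Z=\Z[t^{\pm1}]\rtimes\Z$ is RFRS. Indeed, summing the coefficients of a polynomial over a residue class modulo $N$ is a homomorphism on the step $\Z[t^{\pm1}]\rtimes N\Z$, and for large $N$ these homomorphisms detect any given nonzero polynomial. Every subgroup of finite index contains a copy of $\Z\wr\Z$. It therefore embeds in no RAAG, since two-generator subgroups of RAAGs are free or abelian \cite{Bau}.}
\end{example}

\section{Proof of Theorems \ref{main} and \ref{raag}}\label{construction}

For an open ball $D\subset\C^d$ and $f\in Ham(D)$, let $\|f\|_k$ be the infimum of the $C^k$-norms of the compactly supported Hamiltonians $[0,1]\times D\to\R$ with time-one map $f$.

\medskip
{\bf Small actions.}

\begin{lem}\label{small}
Let $g$ be a visible element of a group $G$ and let $S\subset G$ be finite. For every ball $D$, every $k$ and every $\eps>0$ there is a homomorphism $\rho:G\to Ham(D)$ with $\rho(g)\ne1$ and $\|\rho(s)\|_k<\eps$ for all $s\in S$.
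\end{lem}
\proof We induct, for all data at once, on the least length $r$ of a chain of steps $G=G_0\ge\dots\ge G_r$ with $g\notin G_r$. Write $G_1=\chi^{-1}(N_0\Z)$. By minimality $\chi\ne0$, so we may take $\chi$ onto.

Assume that $D$ is centered at $0$. Let $H\in C_c^\infty(D)$ equal $\pi|z_1|^2$ on a smaller concentric ball $D'$, and let $R^t$ be its flow. On $D'$ the map $R^t$ rotates the first coordinate through $\pm2\pi t$. In particular $R^1$ is the identity there. Choose a multiple $N$ of $N_0$ so large that
$$
\|\chi(s)H/N\|_{C^k}<\eps/2\qquad(s\in S),
$$
and put $K=\chi^{-1}(N\Z)\le G_1$. If $g\notin K$, then $\rho(x)=R^{\chi(x)/N}$ has the required properties. This covers the case $r=1$.

Suppose that $g\in K$. Choose a ball $D_0\subset D'$ whose images $D_j=R^{j/N}D_0$, $0\le j<N$, are disjoint. Fix $a\in G$ with $\chi(a)=1$. For $x\in G$ and $0\le j<N$ write
$$
xa^j=a^{x\cdot j}\,c(x,j),\qquad 0\le x\cdot j<N,\quad c(x,j)\in K.
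$$
Then $x\cdot j\equiv j+\chi(x)$ modulo $N$, and $c(xy,j)=c(x,y\cdot j)\,c(y,j)$. Given a homomorphism $\rho':K\to Ham(D_0)$, set
\begin{equation}\label{induce}
\rho(x)=R^{\chi(x)/N}\circ\prod_{j=0}^{N-1}R^{j/N}\rho'(c(x,j))R^{-j/N}.
\end{equation}
This map equals $R^{\chi(x)/N}$ outside $\bigcup D_j$. For $u\in D_0$ it sends $R^{j/N}u$ to $R^{(x\cdot j)/N}\rho'(c(x,j))u$. So $\rho$ is a homomorphism, and $\rho(g)$ restricts to $\rho'(g)$ on $D_0$.

The subgroups $K\cap G_i$, $i\ge1$, form a chain of $r-1$ steps in $K$ whose last term misses $g$. By induction we can choose $\rho'$ so that $\rho'(g)\ne1$ and the finitely many maps $\rho'(c(s,j))$, $s\in S$, are generated by Hamiltonians $F^{s,j}$ of arbitrarily small $C^k$-norm. Then $\rho(s)$ is generated by
$$
\frac{\chi(s)}{N}H+\sum_jF^{s,j}_t\circ R^{-(j+t\chi(s))/N}.
$$
As $N$ is already fixed, the sum can be made smaller than $\eps/2$ in $C^k$. \qed

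\medskip
{\bf Gluing.} Fix a ball $D$ and disjoint balls $D_1,D_2,\dots$ contained in a compact subset of $D$. Suppose that $f_m\in Ham(D_m)$ and
\begin{equation}\label{glue}
\|f_m\|_m<2^{-m}\quad\text{for all but finitely many }m.
\end{equation}
Then the sum of suitable generating Hamiltonians converges in $C^\infty$. Hence the map $\prod f_m$, equal to $f_m$ on $D_m$ and to the identity elsewhere, belongs to $Ham(D)$. By Darboux's theorem, every nonempty open subset of $(M,\om)$ contains a symplectic copy of a small ball $D$. It therefore suffices to construct embeddings in $Ham(D)$.

\medskip
{\em Proof of Theorem \ref{main}.} List the nontrivial elements of $G$ as $g_1,g_2,\dots$. Fix a finite set $S\subset G$, an integer $k\ge0$ and $\eps\in(0,1)$. Lemmas \ref{visible} and \ref{small} give homomorphisms $\rho_m:G\to Ham(D_m)$ with $\rho_m(g_m)\ne1$ and
$$
\|\rho_m(s)\|_{m+k}<2^{-m}\eps\qquad\text{for }s\in S\cup\{g_1,\dots,g_m\}.
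$$
For each $g$ the sequence $\rho_m(g)$ satisfies (\ref{glue}). Thus $\rho=\prod\rho_m$ is an injective homomorphism $G\to Ham(D)$, and $\|\rho(s)\|_k<\eps$ for $s\in S$. \qed

\medskip
{\em Proof of Theorem \ref{raag}.} The compact-open topology on $Ham(M,\om)$ shows that (1) implies (2).

Assume (2). A second countable Hausdorff space has at most continuum many points. Fix a countable base of the topological group. Whenever $U,U'$ are basic open sets such that no element of $U$ commutes with an element of $U'$, the sets $\{v:g_v\in U\}$ and $\{v:g_v\in U'\}$ are the two sides of a complete bipartite subgraph. Non-commutation is an open condition, so these subgraphs cover all edges. This proves (3).

Assume (3), and let $A_i,A_i'$ ($i\ge1$) be the sides of the bipartite subgraphs. Choose subsets $A''_i\subset V(\Ga)$, $i\ge1$, which separate the vertices. Define a finite graph $\Ga_m$ as follows. Its vertices are the cells of the partition of $V(\Ga)$ generated by $A_i,A_i',A_i''$, $i\le m$. Two cells are adjacent if, for some $i\le m$, one lies in $A_i$ and the other in $A_i'$.

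Non-adjacent vertices of $\Ga$ lie in equal or non-adjacent cells. We therefore get homomorphisms $\pi_m:G_\Ga\to G_{\Ga_m}$ sending generators to generators. For large $m$, any given finite induced subgraph of $\Ga$ maps isomorphically onto an induced subgraph of $\Ga_m$. Hence $\bigcap\ker\pi_m=1$.

Theorem \ref{main} gives embeddings $\rho_m:G_{\Ga_m}\to Ham(D_m)$ under which each of the finitely many generators has $\|\cdot\|_m<2^{-m}$. For every vertex $v$ the sequence $\rho_m\pi_m(g_v)$ satisfies (\ref{glue}). So $\prod\rho_m\pi_m$ embeds $G_\Ga$ in $Ham(D)$. \qed

\medskip
{\em Proof of Theorem \ref{braid}, parts (1) and (2).} Part (1) follows from Lemma \ref{pure} and the proof of Theorem \ref{main}.

For (2), identify $S_4$ with the group of rotations of a cube, and let $\pi:B_4\to S_4\subset SO(3)$ be the projection. Choose a disk $D\subset S^2$ with disjoint $S_4$-translates and an embedding $\rho':P_4\to Ham(D)$. Pick $a_f\in\pi^{-1}(f)$ for $f\in S_4$, with $a_1=1$, and write $xa_f=a_{\pi(x)f}\,c(x,f)$. As in (\ref{induce}),
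$$
\rho(x)=\pi(x)\circ\prod_{f\in S_4}f\rho'(c(x,f))f^{-1}
$$
is a homomorphism $B_4\to Ham(S^2)$. An element of its kernel preserves $D$, so it lies in $P_4$, where $\rho$ restricts to $\rho'$ on $D$. Hence $\rho$ is injective. \qed

\medskip
The same argument, with the icosahedral group in place of $S_4$, embeds the preimage of $A_5$ in $B_5$.

\section{Basic facts of surface dynamics}\label{prelim}

All homeomorphisms below preserve orientation. A fixed point of a group is a point fixed by all its elements.

\medskip
{\bf Stability.} Thurston's theorem \cite{Th} says that a nontrivial finitely generated group of $C^1$ diffeomorphisms of a connected manifold, fixing a point with trivial derivative, has a nonzero homomorphism to $\R$. This gives at once:

\begin{lem}\label{stab}
Let $Q$ be a finitely generated perfect group with no nontrivial homomorphism to $SL(2,\R)$. Then every homomorphism $Q\to Ham(S^2)$ whose image has a fixed point is trivial.
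\end{lem}

{\bf Prime ends.} Let $U\subset S^2$ be a simply connected domain whose complement has more than one point. Homeomorphisms of $S^2$ preserving $U$ extend to its prime end compactification, a closed disk; see \cite{Pom}. The next lemma is classical, compare \cite{Mather,Mann}.

\begin{lem}\label{prime}
Let $Q$ be a group of homeomorphisms of $S^2$ preserving $U$. Suppose that $Q$ preserves a Borel measure which is positive on nonempty open sets and finite on a neighborhood of $\partial U$. If $Q$ fixes a prime end, it fixes a point of $\partial U$.
\end{lem}
\proof Represent the prime end by a chain of crosscuts $c_j$ converging to a point $x\in\partial U$, and let $U_1\supset U_2\supset\dots$ be the domains they cut off. These leave every compact subset of $U$. Let $g\in Q$. Since $g$ fixes the prime end, $U_j\cap gU_j\ne\emptyset$. For large $j$ we also have $U_j\cup gU_j\ne U$, and $U_j$ has finite measure. If $gx\ne x$, then $c_j$ and $gc_j$ have disjoint closures for large $j$. In that case one of $U_j$, $gU_j$ contains the other, and the difference has nonempty interior. This contradicts invariance of the measure. \qed

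\begin{lem}\label{two}
Let $Q_1,Q_2$ be commuting perfect subgroups of $Ham(S^2)$ which preserve a continuum $K\ne S^2$ with connected complement. Then $Q_1$ or $Q_2$ has a fixed point.
\end{lem}
\proof We may assume that $K$ is not a point. By Lemma \ref{prime} it suffices to find a fixed point for one of the groups on the circle of prime ends of $S^2\setminus K$. We use standard facts on circle actions \cite[\S\S5--6]{Ghys}.

If $Q_1$ has a finite orbit, it acts on it through a cyclic group, hence trivially. Otherwise $Q_1$ has a unique minimal set, which is $Q_2$-invariant. Collapsing the closures of its gaps yields a circle on which $Q_1$ acts minimally. On this circle the fixed set of each element of $Q_2$ is closed and $Q_1$-invariant. So the image of $Q_2$ acts freely, and is abelian by H\"older's theorem. Being perfect, it is trivial. Thus $Q_2$ preserves each fiber of the collapsing map, and fixes its endpoints. \qed

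\medskip
{\bf Centralizers.} We use two theorems about an element $z\in Ham(S^2)$.

(K) If $z$ has positive topological entropy, it has a hyperbolic periodic point (Katok \cite{Katok}).

(FH) If $z$ has zero entropy, infinite order and at least three periodic points, then the maximal $z$-invariant open annuli in $S^2\setminus Fix(z)$ are pairwise disjoint, and their union is dense in $S^2\setminus Fix(z)$ (Franks and Handel \cite[Theorem 1.2]{FH}; see also \cite{LT}).

The use of this dichotomy to study centralizers comes from \cite{FH2}.

\begin{lem}\label{finite}
Let $1\ne z\in Ham(S^2)$. Then the centralizer of $z$ preserves a connected open set $W\subset S^2$ whose complement is a nonempty finite union of disjoint continua, each with connected complement.
\end{lem}
\proof The set $Fix(z)$ is nonempty. If it is finite, take its complement. Otherwise $z$ has infinite order, since a nontrivial diffeomorphism of finite order has exactly two fixed points.

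Suppose that $z$ has positive entropy. By (K), some $z^k$ has a hyperbolic fixed point $p$. The fixed points of $z^k$ at which the derivative has the same trace as at $p$ form a closed set, and each of them is an isolated fixed point. This set is finite and invariant under the centralizer. Let $W$ be its complement.

Suppose that $z$ has zero entropy. The centralizer permutes the annuli in (FH), and since it preserves area, it has a finite orbit $A_1,\dots,A_m$. Call a component of some $S^2\setminus A_i$ \emph{terminal} if it contains none of the $A_j$. A component containing as few $A_j$ as possible is terminal: if it contained $A_j$, the component of $S^2\setminus A_j$ missing $A_i$ would contain fewer. Terminal components are components of $S^2\setminus\bigcup A_j$, so they are disjoint. Each is a continuum with connected complement. Let $W$ be the complement of their union. \qed

\medskip
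Such a $W$ is homeomorphic to a finitely punctured sphere, with one puncture for each complementary component.

\medskip
{\bf Mapping classes.} Let $\Si$ be a sphere with at least three, and finitely many, punctures. Let $Map(\Si)$ be its mapping class group, in which punctures may be permuted. Curves are simple, essential, non-peripheral and taken up to isotopy. A subgroup is \emph{irreducible} if it preserves no nonempty multicurve. We need three facts.

(M1) Every finite subgroup of $Map(\Si)$ is realized by a group of rotations of the sphere \cite{Ker}. Isotopic homeomorphisms of finite order are conjugate, so the rotation angle, up to sign, is a conjugacy invariant of a periodic class.

(M2) An infinite normal subgroup of an irreducible subgroup contains a pseudo-Anosov class \cite[Theorem 1 and Chapter 7]{Iv}.

(M3) The centralizer of a pseudo-Anosov class is virtually cyclic \cite[Chapter 8]{Iv}.

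\section{A fixed point theorem}

\begin{prop}\label{key}
Let $Y$ be a finitely punctured sphere and $h$ a homeomorphism of $Y$ isotopic to a pseudo-Anosov map. Let $Q$ be a group of homeomorphisms of $Y$ which are isotopic to the identity and commute with $h$. If $Q$ preserves a locally finite Borel measure of full support, then $Q$ has a fixed point in $Y$.
\end{prop}

The total measure may be infinite. The pseudo-metric in the proof is modelled on Handel's global shadowing \cite{Handel}. The idea of controlling a group through a commuting Anosov class is due to Markovic \cite{Mar}, and the last step adapts Mann's argument for bounded orbits in the plane \cite{Mann}.

\medskip
\proof {\bf The flat cover.} Let $\psi$ be the pseudo-Anosov map isotopic to $h$, and $\la>1$ its stretch factor. Let $\hat Y$ be the sphere obtained by filling in the punctures. It carries a singular flat metric in which $\psi$ is affine with derivative $\pm\mathrm{diag}(\la,\la^{-1})$. The cone angles are at least $\pi$ at the punctures and at least $2\pi$ elsewhere; see \cite[Chapters 11 and 13]{FM}.

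Let $(X,d)$ be the metric completion of the universal cover $\t Y$, and $\Pi$ the deck group. Then $X$ is a CAT(0) space and $X/\Pi=\hat Y$. The set $V=X\setminus\t Y$ consists of the \emph{vertices}, which lie over the punctures. Distinct vertices have distinct infinite cyclic stabilizers and are at distance at least some $\delta>0$. Geodesics are the concatenations of straight segments with all angles at least $\pi$. Consequently lifts of $\psi$ send geodesics to geodesics, and
\begin{equation}\label{cone}
d(x,\tau x)=2d(x,v)\qquad(x\in X,\ v\in V,\ 1\ne\tau\in\Pi,\ \tau v=v).
\end{equation}

Every homeomorphism of $Y$ extends to $\hat Y$, so its lifts extend to homeomorphisms of $X$. Each $g\in Q$ has a unique lift $\t g$ commuting with $\Pi$. These lifts define an action of $Q$ on $X$ which fixes $V$ pointwise. Choose lifts $\t h,\t\psi$ inducing the same automorphism of $\Pi$. They agree on $V$. By uniqueness of $\t g$, the map $\t h$ commutes with every $\t g$. The functions
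$$
d(x,\t gx),\qquad d(\t hx,\t\psi x),\qquad d(\t h^{-1}x,\t\psi^{-1}x)
$$
are continuous and $\Pi$-invariant, hence bounded. Let $C$ bound the last two.

\medskip
{\bf An invariant pseudo-metric.} As $\t\psi^{\pm1}$ is $\la$-Lipschitz, we have $d(\t h^{\pm1}x,\t h^{\pm1}y)\le\la d(x,y)+2C$. For each choice of sign, the sequence
$$
\la^{-n}\Bigl(d(\t h^{\pm n}x,\t h^{\pm n}y)+\frac{2C}{\la-1}\Bigr)
$$
is therefore non-increasing. Let $d_\pm(x,y)$ be its limit, and put $d_\infty=d_++d_-$. This is a $\Pi$-invariant pseudo-metric on $X$. It is upper semicontinuous, being a decreasing limit of continuous functions, and it vanishes on the diagonal. By the triangle inequality it is continuous. It has the following properties.

(a) $d_\infty(x,\t gx)=0$ for $g\in Q$. Indeed, $\t g$ commutes with $\t h$ and has bounded displacement.

(b) $d_\infty(v,v')\ge\delta$ for distinct vertices. Indeed, $\t h=\t\psi$ on $V$, so $d_+(v,v')$ and $d_-(v,v')$ are the total horizontal and vertical lengths of the geodesic $[v,v']$.

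(c) $d_\infty(x,\tau x)=2d_\infty(x,v)$ if $\tau\ne1$ fixes the vertex $v$. To see this, apply (\ref{cone}) to $\t h^nx$, $\t h^nv$ and $\t h^n\tau\t h^{-n}$.

\medskip
{\bf An invariant disk.} Fix a vertex $v$ and a generator $\tau$ of its stabilizer. The quotient $E=(\t Y\cup\{v\})/\langle\tau\rangle$ is a plane on which $Q$ acts, fixing the image $e$ of $v$. By (a), the function $F=d_\infty(\cdot,v)$ descends to a continuous $Q$-invariant function on $E$. Put $r=\delta/3$.

We claim that $\{F\le r\}\subset E$ is compact. By (b), every point of $X$ is at $d_\infty$-distance less than $\delta/2$ from at most one vertex. So the local homeomorphism $E\to\hat Y$ is injective on the open set $\{F<\delta/2\}$. It carries $\{F\le r\}$ onto the set where the continuous function $\inf_{\gamma\in\Pi}d_\infty(\cdot,\gamma v)$ on $\hat Y$ is at most $r$. That set is closed in $\hat Y$, which proves the claim.

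Take the component of $\{F<r\}$ containing $e$, and add to it the bounded components of its complement. The result is a bounded, simply connected, $Q$-invariant domain $U\subset E$, with $F=r$ on $\partial U$. The set
$$
N=\{x\in\overline U:F(x)\ge r/2\}
$$
is compact, $Q$-invariant and misses $e$. Let $\t N$ and $\t U$ be the preimages of $N$ and $U\setminus\{e\}$ in $\t Y$.

\medskip
{\bf Bounded orbits.} We claim that the $Q$-translates of any compact set $N_0\subset\t N$ lie in a compact subset of $\t N$. Enlarge $N_0$ so that its $\tau$-translates cover $\t N$. Cover $N_0$ by finitely many open $d_\infty$-balls of radius $r/8$, with centers $y_i\in N_0$. If $\t gN_0$ meets $\tau^kN_0$, then (a) gives $i,j$ with
$$
d_\infty(y_i,\tau^ky_j)<r/4.
$$
By (c), $d_\infty(\tau^ky_j,\tau^ly_j)=2F(y_j)\ge r$ for $k\ne l$. So each pair $(i,j)$ allows at most one value of $k$, and the claim follows.

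\medskip
{\bf A fixed prime end.} The set $\t U$ is the universal cover of the annulus $U\setminus\{e\}$. The circle of prime ends of $U$ lifts to a boundary line $\Lambda$ of $\t U$, on which $Q$ acts by increasing homeomorphisms.

Choose an arc $\alpha$ from $e$ to a point of $\partial U$, lying in $U$ except for its last point. Let $\beta\subset N$ be the part of $\alpha$ which begins at the last point $x$ with $F(x)=r/2$. Choose a lift $\t\alpha$ of $\alpha\setminus\{e\}$, and let $\t x\in\t\beta\subset\t\alpha$ be the corresponding lifts. The arc $\t\alpha$ determines a point $p\in\Lambda$, and its $\tau$-translates cut $\t U$ into strips.

All the arcs $\t g\t\beta$ lie in one compact set $N_1\subset\t N$. Since $\t\alpha\cap\t N$ is compact, $N_1$ meets only finitely many of the arcs $\tau^k\t\alpha$. The initial points $\t g\t x$ lie in $N_1\cap\{F=r/2\}$. This is a compact subset of $\t U$, because $F=r$ on $\partial U$, so it meets only finitely many strips. Hence, for large $k$, all the arcs $\t g\t\beta$ run between $\tau^{-k}\t\alpha$ and $\tau^k\t\alpha$.

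It follows that the $Q$-orbit of $p$ is bounded in $\Lambda$. Its supremum is fixed by $Q$, so $Q$ fixes a prime end of $U$. The measure on $Y$ pulls back to a locally finite invariant measure on $E\setminus\{e\}$, which is finite near $\partial U$. Lemma \ref{prime}, applied in the sphere $E\cup\{\infty\}$, gives a fixed point in $\partial U$. It projects to a fixed point in $Y$. \qed

\section{Braid groups}

Call a group $G$ \emph{stiff} if its commutator subgroup $Q$ is finitely generated and perfect, every homomorphism $Q\to SL(2,\R)$ is trivial, and $A_5$ is not a quotient of $G$.

\begin{thm}\label{product}
Let $G_1,G_2$ be stiff groups, and let $G_1\times G_2\to Ham(S^2)$ be a homomorphism whose image commutes with some nontrivial element of $Ham(S^2)$. Then $G_1$ or $G_2$ has abelian image.
\end{thm}
\proof Put $G=G_1\times G_2$, $Q_i=[G_i,G_i]$ and $L=Q_1\times Q_2$. Suppose that both $Q_i$ act nontrivially. By Lemma \ref{stab}, neither has a fixed point. Let $W$ be the $G$-invariant punctured sphere given by Lemma \ref{finite}. By Lemma \ref{two}, $L$ fixes no puncture of $W$. Since $L$ is perfect, there are at least three punctures.

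The components of the complement of a multicurve in $W$ are the vertices of its dual graph, which is a finite tree. We regard each component as a punctured sphere. If the multicurve is $L$-invariant, then $L$ acts on the tree without inversions, being perfect, and so it fixes a nonempty subtree. Each fixed vertex $\Si$ gives a homomorphism $\phi:L\to Map(\Si)$. We claim that the multicurve and $\Si$ can be chosen so that:

\begin{enumerate}
\item[(i)] $\phi(L)\ne1$;
\item[(ii)] each $\phi(Q_i)$ is trivial or infinite;
\item[(iii)] each $\phi(Q_i)$ is normal in an irreducible subgroup of $Map(\Si)$.
\end{enumerate}

Suppose first that $L$ fixes some curve. Extend it to a maximal $L$-invariant multicurve. For each fixed vertex $\Si$, the group $\phi(L)$ is irreducible by maximality, which gives (iii). The fixed subtree contains an edge, so $\phi(L)$ fixes a puncture of $\Si$. By (M1) its finite subgroups are cyclic, which gives (ii). If $\phi(L)=1$ at a fixed vertex, then all adjacent vertices are fixed. If this held at every fixed vertex, $L$ would fix the whole tree and every puncture of $W$. So (i) holds for some $\Si$.

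Suppose now that $L$ fixes no curve. Take a maximal $G$-invariant multicurve, possibly empty. Then $L$ fixes exactly one vertex $\Si$, which is $G$-invariant because $L$ is normal. Thus $\phi$ extends to $G$, with irreducible image, and (iii) holds. No puncture of $\Si$ is fixed by $L$, so (i) holds. If $\phi(Q_i)$ is finite and nontrivial, then by (M1) it is the icosahedral group $A_5$, the only nontrivial finite perfect group of rotations. Conjugation by $\phi(G_i)$ preserves rotation angles, so it preserves each of the two conjugacy classes of elements of order five. It therefore induces only inner automorphisms of $A_5$. This yields a surjection $G_i\to A_5$, contrary to stiffness. The claim is proved.

By (i) and (ii) we may assume that $\phi(Q_1)$ is infinite. By (iii) and (M2), $\phi(h)$ is pseudo-Anosov for some $h\in Q_1$. By (M3), the perfect group $\phi(Q_2)$ is virtually cyclic, hence finite. By (ii) it is trivial.

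Let $Y\to W$ be the cover corresponding to $\pi_1(\Si)$. This subgroup is its own normalizer in $\pi_1(W)$, since it is the stabilizer of a vertex in the Bass--Serre tree of the multicurve and fixes no other vertex. Its conjugacy class is $L$-invariant. Hence each element of $L$ has a unique lift to $Y$, and the lifts form an action of $L$ preserving the pulled-back area. The surface $Y$ is homeomorphic to $\Si$, and the lift of $f\in L$ represents $\phi(f)$. Proposition \ref{key} now gives a fixed point of $Q_2$ in $Y$, hence in $W$. This is a contradiction. \qed

\medskip
Let $\si_1,\dots,\si_{n-1}$ be the standard generators of $B_n$. Recall that if the images of two consecutive generators under a homomorphism commute, then they are equal and the whole image is cyclic.

\begin{lem}\label{five}
The group $B_5$ is stiff.
\end{lem}
\proof The commutator subgroup $Q$ of $B_5$ is finitely generated and perfect \cite{GL}. In $A_5$ and in $PSL(2,\R)$, centralizers of nontrivial elements are abelian. Since $\si_1$ commutes with $\si_3$ and $\si_4$, every homomorphism $B_5\to A_5$ has cyclic image. As $Q$ is perfect, it remains to show that every homomorphism $\theta:Q\to PSL(2,\R)$ is trivial.

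If $b\in Q$ commutes with $\si_1$, then all its $B_5$-conjugates are $Q$-conjugates, because $B_5=Q\langle\si_1\rangle$. So if $\theta$ kills such a $b$, it kills all its $B_5$-conjugates. On the centralizer of $\si_1$ define the homomorphism $\theta_1(b)=\theta(b\si_1^{-e(b)})$, where $e$ is the exponent sum. This centralizer contains $\si_3$, $\si_4$ and the full twists
$$
T_3=(\si_1\si_2)^3,\quad T_4=(\si_1\si_2\si_3)^4,\quad T_5=(\si_1\si_2\si_3\si_4)^5,\quad T'=(\si_3\si_4)^3.
$$
Put $x=\theta_1(\si_4)$ and $y=\theta_1(\si_3)$. Then $xyx=yxy$, so $x$ and $y$ are conjugate. If $x=y$, then $\theta$ kills all conjugates of $\si_4\si_3^{-1}$, and these generate $Q$. Suppose then that $x\ne y$, so that $x$ and $y$ do not commute.

The twists $T_5$ and $T'$ commute with $\si_3$ and $\si_4$. Hence $\theta_1(T_5)=\theta_1(T')=1$. Conjugating by the half twist, which interchanges $\si_i$ and $\si_{5-i}$, we get $\theta(T_5\si_4^{-20})=\theta(T_3\si_4^{-6})=1$. Therefore
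$$
(xy)^3=1,\qquad x^{20}=1,\qquad\theta_1(T_3)=x^6.
$$
If $x^6\ne1$, then $x^6$ does not commute with $y$. Since $T_4$ commutes with $T_3$ and $\si_3$, this forces $\theta(T_4\si_1^{-12})=1$. The conjugate $T_4\si_3^{-12}$ is killed as well, so $y^{12}=1$.

In either case $x^{12}=1$, and hence $x^4=1$. Thus $\langle x,y\rangle$ is a quotient of
$$
\langle x,y\mid xyx=yxy,\ (xy)^3=x^4=1\rangle\cong S_4.
$$
Finite subgroups of $PSL(2,\R)$ are cyclic, so $x$ and $y$ commute, a contradiction. \qed

\medskip
{\em Proof of Theorem \ref{braid}, part (3).} The group $B_5\times B_5$ has nontrivial center. By Theorem \ref{product} and Lemma \ref{five}, it does not embed in $Ham(S^2)$.

Let $\rho:B_n\to Ham(S^2)$ be a homomorphism, $n\ge10$. It suffices to find two consecutive generators whose images commute, so we may assume that $n=10$. Put $\gamma=\si_1\cdots\si_9$. Then $\gamma^{10}$ is central, and conjugation by $\gamma^5$ interchanges $\si_i$ and $\si_{i+5}$ for $1\le i\le4$.

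If $\rho(\gamma^{10})\ne1$, apply Theorem \ref{product} to $\langle\si_1,\dots,\si_4\rangle\times\langle\si_6,\dots,\si_9\rangle\cong B_5\times B_5$.

If $\rho(\gamma^5)=1$, then $\rho(\si_1)=\rho(\si_6)$ commutes with $\rho(\si_2)$.

In the remaining case $\rho(\gamma^5)$ is an involution, so it has exactly two fixed points. It commutes with the action of $B_5$ given by $\si_i\mapsto\rho(\si_i\si_{i+5})$. The commutator subgroup of $B_5$ fixes both points, and acts trivially by Lemma \ref{stab}. Hence $\rho(\si_1\si_6)=\rho(\si_2\si_7)$, and $\rho(\si_2)=\rho(\si_1\si_6\si_7^{-1})$ commutes with $\rho(\si_3)$. \qed

\end{document}
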